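\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bm,enumerate,hyperref}
\usepackage[a4paper,margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\II}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{BMT Independence and the Spectral Gap\\ of the PXP Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the PXP model of a Rydberg-blockaded chain is gapped. Its spectral gap exceeds $0.39$ on open chains of every length and $0.6$ on rings of every even length. The gap stays open for all negative detunings, so the ground state lies in the same phase as the vacuum. The Hamiltonian is a sum of BMT independent variables, and the proof gives a formula for the gap on any bipartite graph.
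\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the \emph{spectral gap} of a quantum spin system, that is, the difference $\gamma$ between the two lowest eigenvalues of its Hamiltonian. A model is called \emph{gapped} if $\gamma$ has a positive lower bound that does not depend on the number of sites. The model we study is
\begin{equation}\label{eq:pxp}
H=-\sum_{i=1}^N P_{i-1}X_iP_{i+1}-\Delta\sum_{i=1}^N(1-P_i).
\end{equation}
Each site is empty or occupied, $X_i$ exchanges the two states of site $i$, and $P_i$ projects onto the empty one. On an open chain $P_0=P_{N+1}=1$, and on a ring the indices are read modulo $N$. The operator acts on the configurations in which no two neighbors are occupied. The real number $\Delta$ is the \emph{detuning}, and the case $\Delta=0$ is the \emph{PXP model}.

The phase diagram of \eqref{eq:pxp} was described by Sachdev, Sengupta and Girvin \cite{SSG} and by Fendley, Sengupta and Sachdev \cite{FSS}. They predict a gapped disordered phase that extends from $\Delta=-\infty$ to an Ising critical point near $\Delta=1.31$, and so contains the PXP model. Numerical work puts the gap at $\Delta=0$ near $0.97$, with the lowest excitation at momentum $\pi$, see \cite{ODKC,ISX}. The model became prominent after the Rydberg atom experiment of Bernien et al.\ \cite{Bernien} and the discovery of quantum many-body scars by Turner et al.\ \cite{Turner}. It is also equivalent to a $U(1)$ lattice gauge theory, the spin-$\frac12$ quantum link model, with $\Delta=0$ corresponding to massless fermions \cite{Surace}.

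To our knowledge, it has remained an open problem to prove that the PXP model is gapped. Perturbation theory around product states \cite{Yar} applies only when $\Delta$ is large and negative. The methods of Knabe \cite{Knabe} and Nachtergaele \cite{Nach} need a frustration-free Hamiltonian, and the frustration-free Rydberg chain of Lesanovsky \cite{Les} has an additional interaction between second neighbors. An exact solution is not expected, since Park and Lee \cite{PL} showed that the PXP model is not integrable.

In this paper we solve the problem and connect the model with non-commutative probability. Arizmendi, Mendoza and Vazquez-Becerra \cite{AMV} introduced \emph{BMT independence}, a mixture of Boolean, monotone and tensor independence governed by a digraph. They compute mixed moments through a kernel subordinated to the digraph, and they realize the variables on a tensor product by placing a rank-one projection wherever an edge is missing. The terms $x_i=P_{i-1}X_iP_{i+1}$ have exactly this form. For instance, on an open chain of four sites:
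\begin{itemize}
\item each $x_i$ has the symmetric Bernoulli distribution in the vacuum state;
\item the pairs $(x_1,x_2)$, $(x_2,x_3)$ and $(x_3,x_4)$ are Boolean independent;
\item the pairs $(x_1,x_3)$, $(x_1,x_4)$ and $(x_2,x_4)$ are tensor independent.
\end{itemize}
The Dyson series, whose terms can be read as BMT mixed moments, writes the ground state as a sum over families of intervals, of which only certain pairs may nest or cross. By exchanging clusters of intervals between two families we show that the ground state satisfies the FKG condition. A direct calculation then gives three commutators from which $\gamma^2$ can be computed, and the FKG inequality controls every term.

We obtain three results. The first is a formula for the gap on an arbitrary bipartite graph, Theorem \ref{thm:formula}. For degrees at most $d$ and $\Delta\le0$ it gives $\gamma^2\ge\Delta^2-2(d-2)$, and the resulting threshold of order $\sqrt d$ is optimal up to a factor of order $\sqrt{\log d}$. The second and main result is Theorem \ref{thm:main}: on all open chains and all even rings,
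\[
\gamma\ \ge\ \sqrt{2/13}\ >\ 0.39\qquad\text{for every }\Delta\le 0 .
\]
The gap persists up to $\Delta=1/40$, and it exceeds $0.6$ for the PXP model on even rings. The third result describes the phase. The gap on even rings is attained at momentum $\pi$, and for $\Delta\le0$ the ground state has a thermodynamic limit, has exponentially decaying correlations, and obeys an area law. Rings of odd length are not bipartite, and we do not treat them.

The paper is organized as follows. Section 2 recalls BMT independence and the lattice of independent sets. In Section 3 we express the Hamiltonian through BMT variables and prove the FKG condition. Section 4 contains the formula for the gap, and Section 5 applies it to the chain. We end with some questions that remain open.

\section{Kernels, Graphs and Independent Sets}

This section collects two known tools used below. We first recall the subordinated kernel and the operator model of \cite{AMV}. We then order the independent sets of a bipartite graph and state the FKG inequality.

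\subsection{BMT independence}

\begin{defn}[\cite{AMV}]
Let $G=(V,E)$ be a digraph and let $\bm i=(i_1,\dots,i_m)\in V^m$. The \emph{kernel of $\bm i$ subordinated to $G$} is the partition $\ker_G[\bm i]$ of $\{1,\dots,m\}$ in which $k<k'$ share a block exactly when $i_k=i_{k'}$ and $(i_\ell,i_k)\in E$ for all $k<\ell<k'$ with $i_\ell\ne i_k$.
\end{defn}

Let $e_0,e_1$ be the standard basis of $\mathbb C^2$ and let $P$ be the orthogonal projection onto $\mathbb Ce_0$. For finite $V$, the space $(\mathbb C^2)^{\otimes V}$ has an orthonormal basis $(e_S)_{S\subset V}$, where $e_S$ has the factor $e_1$ exactly at the sites of $S$. The \emph{vacuum state} is $\varphi(T)=\langle Te_\emptyset,e_\emptyset\rangle$. For a $2\times 2$ matrix $b$, let $\pi_i(b)$ be the tensor product that has the factor $b$ at $i$, the identity at each $j\neq i$ with $(i,j)\in E$, and $P$ at all other sites.

\begin{thm}[{\cite[Theorem 4.4]{AMV}}]\label{thm:amv}
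The ranges of the $*$-homomorphisms $\pi_i$ are BMT independent with respect to $G$. That is, for all $\bm i\in V^m$ and all $2\times2$ matrices $b_1,\dots,b_m$,
\[
\varphi\big(\pi_{i_1}(b_1)\cdots\pi_{i_m}(b_m)\big)=\prod_{\{k_1<\dots<k_s\}\in\ker_G[\bm i]}\langle b_{k_1}\cdots b_{k_s}e_0,e_0\rangle .
\]
\end{thm}

\subsection{The lattice of independent sets}

From now on $\Gamma$ is a finite bipartite graph on a non-empty set $V$, called the \emph{blockade graph}. We write $i\sim j$ for adjacency in $\Gamma$, and we fix signs $\eps_i=\pm1$ such that $\eps_i=-\eps_j$ whenever $i\sim j$.

Let $\II$ be the family of \emph{independent sets} of $\Gamma$, that is, the subsets of $V$ that contain no two adjacent sites. A site $i$ is \emph{free} for $S\in\II$ if $S$ contains neither $i$ nor a neighbor of $i$. In that case we write $S+i=S\cup\{i\}$. Let $n_i(S)$ be the indicator that $i\in S$, and let $u_i(S)$ be the indicator that $i$ is free for $S$.

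\begin{defn}
For $S,T\subset V$ we write $S\preceq T$ if $\eps_in_i(S)\le\eps_in_i(T)$ for all $i$. The sets $S\vee T$ and $S\wedge T$ are obtained by taking at each site the maximum and the minimum of $\eps_in_i$, respectively. A function is \emph{increasing} if it is real and non-decreasing for $\preceq$.
\end{defn}

\begin{exa}
The \emph{staggered occupation} $M=\sum_i\eps_in_i$ is increasing. In fact $M(T)\ge M(S)+1$ whenever $S\preceq T$ and $S\ne T$.
\end{exa}

\begin{lem}\label{lem:lattice}
The family $\II$ is a distributive lattice under $\vee$ and $\wedge$. A real function $g$ on $\II$ is increasing if and only if $\eps_i\big(g(S+i)-g(S)\big)\ge0$ whenever $i$ is free for $S$.
\end{lem}
\begin{proof}
Let $S,T\in\II$ and let $i\sim j$ with $\eps_i=1$. If $i,j\in S\vee T$, then $j$ belongs to both sets and $i$ belongs to one of them, which is impossible. The meet is treated in the same way, and distributivity is inherited from the coordinates. If $S\preceq T$, we can go from $S$ to $T$ by first removing sites of sign $-1$ and then adding sites of sign $+1$, one at a time. Every intermediate set is contained in $S$ or in $T$, so it belongs to $\II$. This gives the second claim.
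\end{proof}

\begin{thm}[FKG inequality, \cite{FKG}]\label{thm:fkg}
Let $\mu$ be a probability measure on a finite distributive lattice such that $\mu(S\vee T)\mu(S\wedge T)\ge\mu(S)\mu(T)$ for all $S,T$. Then $\mu(fg)\ge\mu(f)\mu(g)$ for all increasing functions $f,g$.
\end{thm}

\section{The Blockade Hamiltonian as a Sum of BMT Variables}

Here we define the Hamiltonian on any bipartite graph and establish two of its properties. The first is a pair of commutator identities. The second, which comes from an expansion in histories, is the FKG condition for the ground state.

\subsection{The operators}

We take as independence graph the digraph $G$ whose edges are all pairs $(i,j)$ with $i\ne j$ and $i\not\sim j$. Let $a$ be the matrix with $ae_1=e_0$ and $ae_0=0$, and put
\[
a_i=\pi_i(a),\qquad x_i=a_i+a_i^*.
\]
These operators and their adjoints leave invariant the span $\ell^2(\II)$ of the vectors $e_S$ with $S\in\II$, and we restrict them to it. There $a_i^*e_S=e_{S+i}$ if $i$ is free for $S$, and $a_i^*e_S=0$ otherwise. Identifying functions on $\II$ with multiplication operators, we have $a_i^*a_i=n_i$ and $a_ia_i^*=u_i$.

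\begin{defn}
The \emph{blockade Hamiltonian} of $\Gamma$ with detuning $\Delta\in\mathbb R$ is the operator
\[
H=-\sum_{i\in V}(x_i+\Delta n_i)\qquad\text{on }\ell^2(\II).
\]
\end{defn}

When $\Gamma$ is a path or an even cycle, this is \eqref{eq:pxp}. The off-diagonal entries of $H$ are non-positive, and every independent set can be emptied one site at a time. By the Perron--Frobenius theorem, the lowest eigenvalue $E_0$ is simple and has a unit eigenvector $\psi$ with strictly positive entries. We denote the next eigenvalue by $E_0+\gamma$, and we let $\mu$ be the probability measure $\mu(S)=\psi(S)^2$. For $S\notin\II$ we put $\psi(S)=0$.

\begin{lem}\label{lem:comm}
For every $i\in V$ we have
\[
[H,n_i]=a_i^*-a_i,\qquad [H,a_i^*]=-\Delta a_i^*+n_i-u_i+\sum_{j\sim i}a_i^*a_j .
\]
\end{lem}
\begin{proof}
We have $[n_j,a_i^*]=\delta_{ij}a_i^*$ and $[n_j,a_i]=-\delta_{ij}a_i$. This gives the first identity and the term $-\Delta a_i^*$ of the second. It remains to compute $[x_j,a_i^*]$. For $j=i$ it equals $u_i-n_i$. If $j\ne i$ and $j\not\sim i$, the pair is tensor independent and the two operators commute factor by factor. If $j\sim i$, the pair is Boolean independent and $a_j^*a_i^*=a_i^*a_j^*=a_ja_i^*=0$, so $[x_j,a_i^*]=-a_i^*a_j$.
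\end{proof}

\subsection{Mixed moments and histories}

Fix $t>0$. We attach times to the letters of a word, so that the blocks of its subordinated kernel give rise to intervals.

\begin{defn}
A \emph{history} $\omega$ is a word $(i_1,\dots,i_k)\in V^k$, with $k\geq 0$, together with times $0<t_1<\dots<t_k<t$. We put $\omega_i=\{t_\ell:i_\ell=i\}$ and
\[
U_i(\omega)=\{s\in[0,t]:\ |\omega_i\cap[0,s]|\text{ is odd}\}.
\]
We say that $\omega$ \emph{occupies} $i$ at the times in $U_i(\omega)$. It is \emph{admissible} if $U_i(\omega)\cap U_j(\omega)=\emptyset$ whenever $i\sim j$, and it \emph{ends at} the set $\{i:t\in U_i(\omega)\}$. We let $\lambda$ be the measure on histories given by counting measure on words and Lebesgue measure on times.
\end{defn}

\begin{lem}\label{lem:histories}
For $S\in\II$, the number $Z_t(S)=\langle e^{-tH}e_\emptyset,e_S\rangle$ satisfies
\[
Z_t(S)=\int \bm 1\{\omega\text{ is admissible and ends at }S\}\ \exp\Big(\Delta\sum_i|U_i(\omega)|\Big)\,d\lambda(\omega).
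\]
\end{lem}
\begin{proof}
Given a history, let $\bm j=(j_1,\dots,j_m)$ be its word followed by the elements of $S$ in any order. Since $e_S=\prod_{i\in S}x_i\,e_\emptyset$ and the $x_i$ are real symmetric matrices,
\[
\langle x_{i_k}\cdots x_{i_1}e_\emptyset,e_S\rangle=\varphi(x_{j_1}\cdots x_{j_m}).
\]
By Theorem \ref{thm:amv}, this moment is $1$ if all blocks of $\ker_G[\bm j]$ are even, and $0$ otherwise. The blocks with letter $i$ are obtained by cutting the occurrences of $i$ at each occurrence of a neighbor of $i$. Hence they are all even exactly when $i$ occurs an even number of times in $\bm j$ and every occurrence of a neighbor of $i$ is preceded by an even number of occurrences of $i$.

The first condition, for all $i$, says that $\omega$ ends at $S$. Given this, the second condition is automatic for the appended letters, because $S\in\II$. For the other letters it says that $\omega_j\cap U_i(\omega)=\emptyset$ whenever $j\sim i$. As the times are distinct, this is equivalent to admissibility.

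Now put $D=\Delta\sum_i n_i$ and use the Dyson series
\[
e^{-tH}=\int e^{(t-t_k)D}x_{i_k}e^{(t_k-t_{k-1})D}\cdots x_{i_1}e^{t_1D}\,d\lambda(\omega).
\]
Each $x_i$ sends a basis vector to a basis vector or to zero. So, when the integrand is applied to $e_\emptyset$, the diagonal factors contribute the scalar $\exp(\Delta\sum_i|U_i(\omega)|)$.
\end{proof}

\subsection{The FKG condition}

The next proof exchanges two configurations on a cluster of disagreement. This device is familiar for the classical hard-core gas, see van den Berg and Steif \cite{vdBS}. Switching arguments in continuous time have been used for the quantum Ising model, see Bj\"ornberg and Grimmett \cite{BG}.

\begin{thm}\label{thm:lattice}
For all $S,T\subset V$ we have
\[
\psi(S\vee T)\,\psi(S\wedge T)\ \ge\ \psi(S)\,\psi(T).
\]
Consequently, the FKG inequality holds for $\mu$ and for $\mu$ conditioned on the value of any $n_j$.
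\end{thm}
\begin{proof}
We may assume that $S,T\in\II$. Since $e^{tE_0}Z_t\to\psi(\emptyset)\psi$ as $t\to\infty$, it is enough to prove the inequality for $Z_t$.

Up to a null set, a pair of histories $(\omega,\omega')$ is the same as one history $\eta$, their union, together with an assignment of each point of $\eta$ to $\omega$ or to $\omega'$. Under this identification $\lambda\otimes\lambda$ becomes $\lambda$ times counting measure on assignments. Fix $\eta$. By Lemma \ref{lem:histories}, it suffices to find an injection from admissible pairs with union $\eta$ that end at $(S,T)$ to admissible pairs with union $\eta$ that end at $(S\vee T,S\wedge T)$, preserving $\sum_i(|U_i(\omega)|+|U_i(\omega')|)$. We may assume that a pair of the first kind exists.

The set $U_i(\eta)$ is the symmetric difference of $U_i(\omega)$ and $U_i(\omega')$. Call its connected components the \emph{intervals at $i$}. On such an interval exactly one of the two histories occupies $i$, and it is the same one throughout. The history with the larger value of $\eps_in_i$ there is said to be \emph{on top}.

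Link an interval at $i$ with an interval at $j$ if $i\sim j$ and the intervals meet, that is, they nest or cross. At a common time, the history that occupies $i$ cannot occupy $j$, so the other history does. Since $\eps_i=-\eps_j$, linked intervals have the same history on top.

Let $W=\{i:\eps_in_i(T)>\eps_in_i(S)\}$. At each $i\in W$ there is an interval that contains $t$, and $\omega'$ is on top on it. Let $\mathcal C$ consist of these intervals and of all intervals joined to them by a chain of links. The family $\mathcal C$ depends only on $\eta$ and $W$. The history $\omega'$ is on top on every member of $\mathcal C$, so the members that contain $t$ are exactly those we started with.

Now change the assignment of every point of $\eta$ that is an endpoint of a member of $\mathcal C$. This changes a fixed set of points, so it is injective. Its effect is to exchange the states of the two histories on the members of $\mathcal C$ and nowhere else. Hence the total occupied length is preserved. At time $t$ the states are exchanged exactly on $W$, so the new pair ends at $(S\vee T,S\wedge T)$.

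To check admissibility, take $i\sim j$ and a time $s$. If both sites or neither are exchanged at time $s$, each new history agrees on $\{i,j\}$ with an old one. If only $i$ is exchanged, then $s\notin U_j(\eta)$, because $\mathcal C$ is closed under links. So the two histories agree at $j$, and the result is the same as if both sites were exchanged. This proves the inequality.

The last claim follows from Theorem \ref{thm:fkg}, since $\{S\in\II:n_j(S)=c\}$ is a sublattice for $c=0,1$.
\end{proof}

\section{A Formula for the Spectral Gap}

This section contains the central identity of the paper. We first show that the gap is attained by an increasing function and bound the ratios of neighboring entries of $\psi$. We then derive the formula and apply it to graphs of bounded degree.

\subsection{The ground state dynamics}

For $S\in\II$, let $S^i$ be the set obtained by changing the state of site $i$, and put $c_i(S)=\psi(S^i)/\psi(S)$. Thus $c_i(S)=0$ when $S^i\notin\II$, and such terms are omitted from the sums below. The eigenvalue equation reads
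\begin{equation}\label{eq:eigen}
\sum_ic_i(S)+\Delta|S|=-E_0\qquad(S\in\II).
\end{equation}
It follows that $(H-E_0)(g\psi)=-(Lg)\psi$ for every function $g$, where
\[
L=\sum_iL_i,\qquad L_ig(S)=c_i(S)\big(g(S^i)-g(S)\big).
\]
So $L$ is a Markov generator, it is self-adjoint on $L^2(\mu)$, and its spectral gap is $\gamma$. Testing the gap on $M$ gives
\begin{equation}\label{eq:var}
\gamma\operatorname{Var}_\mu(M)\le-\mu(M\,LM)=\sum_i\ \sum_{S:\ i\text{ free}}\psi(S)\psi(S+i)\le\frac{|V|}2 .
\end{equation}

The next lemma adapts a known property of monotone Markov chains, used by Nacu \cite{Nacu} for the Ising model.

\begin{lem}\label{lem:incr}
There is an increasing function $f\ne0$ on $\II$ with $Lf=-\gamma f$ and $\mu(f)=0$.
\end{lem}
\begin{proof}
Take $\delta>0$ such that $\delta c_i\le1/2$ for all $i$. We claim that the Markov kernel $1+\delta L_i$ preserves increasing functions. Given $S\preceq T$ in $\II$, it is enough to couple the steps from $S$ and $T$ so that the order is kept.

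Suppose that $\eps_in_i$ takes its lower value on both sets. Then $S^i\vee T=T^i$ and $S^i\wedge T=S$, so Theorem \ref{thm:lattice} gives $c_i(T)\ge c_i(S)$. We let $T$ move whenever $S$ does. If $\eps_in_i$ takes its higher value on both sets, then in the same way $c_i(S)\ge c_i(T)$, and we let $S$ move whenever $T$ does. If the sets differ at $i$, then $S^i\preceq T$ and $S\preceq T^i$, and we let at most one of them move. This proves the claim. Averaging over $i$ and taking a limit of powers, we see that $e^{sL}$ preserves increasing functions for all $s\geq0$.

Let $\Pi$ be the projection onto the eigenspace of $L$ for $-\gamma$. For any real $g$, the function $g+CM$ is increasing when $C$ is large. So increasing functions span $L^2(\mu)$, and some increasing $g$ has $\Pi g\ne0$. The function
\[
f=\Pi g=\lim_{s\to\infty}e^{\gamma s}\big(e^{sL}g-\mu(g)\big)
\]
has the required properties.
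\end{proof}

We put $R=\frac12\big(\Delta+\sqrt{\Delta^2+4}\big)$, so that $R-R^{-1}=\Delta$. Note that $R\le1$ when $\Delta\le0$.

\begin{lem}\label{lem:ratios}
Let $j$ be free for $S\in\II$. Then $c_j(S)\le R$. If $j$ has at most two neighbors and $\Delta^2\le1/6$, then also $c_j(S)^2\ge1/6$.
\end{lem}
\begin{proof}
We subtract \eqref{eq:eigen} at $S$ from \eqref{eq:eigen} at $S+j$. We have $c_j(S+j)=1/c_j(S)$, and $c_k(S+j)=0$ for $k\sim j$. For any other $k$, the set $S^k$ is independent exactly when $(S+j)^k$ is. In that case $j$ is free for $S^k$ and $c_k(S+j)=c_k(S)c_j(S^k)/c_j(S)$. Therefore
\begin{equation}\label{eq:ratio}
\frac1{c_j(S)}-c_j(S)+\Delta=\sum_{k\sim j}c_k(S)+\sum_{k\ne j,\ k\not\sim j}c_k(S)\Big(1-\frac{c_j(S^k)}{c_j(S)}\Big).
\end{equation}
Choose $S$ to maximize $c=c_j(S)$ among the sets for which $j$ is free. The right side of \eqref{eq:ratio} is then non-negative, so $c-c^{-1}\le\Delta$ and $c\le R$.

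Now choose $S$ to minimize $c=c_j(S)$. The last sum is then non-positive. Each term of the first sum is at most $R$, by what we have just proved. With at most two neighbors we get
\[
c^{-1}-c\le2R-\Delta=\sqrt{\Delta^2+4}\le\frac5{\sqrt6}=\sqrt6-\frac1{\sqrt6},
\]
and hence $c\ge1/\sqrt6$.
\end{proof}

\subsection{The formula}

Together with $M$, we need the function
\[
Q=\sum_i\eps_i(n_i-u_i).
\]

\begin{thm}[Gap formula]\label{thm:formula}
Let $\Gamma$ be a bipartite graph with degrees at most $d$, let $\Delta\in\mathbb R$, and let $f$ be as in Lemma \ref{lem:incr}. Then $\mu(fM)>0$, and there is a number $\kappa\in[0,dR]$ such that
\[
\gamma^2=\Delta^2-2\Delta\kappa+2\,\frac{\mu(fQ)}{\mu(fM)} .
\]
\end{thm}
\begin{proof}
Put $A=\sum_i\eps_ia_i$ and $K=\sum_i\sum_{j\sim i}\eps_ia_i^*a_j$. Adjacent sites have opposite signs, so $K^*=-K$. Lemma \ref{lem:comm} and its adjoint give
\begin{equation}\label{eq:three}
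[H,M]=A^*-A,\qquad[H,A^*]=-\Delta A^*+Q+K,\qquad[H,A]=\Delta A-Q+K .
\end{equation}
For an operator $T$ write $\tau(T)=\langle T\psi,f\psi\rangle$. The vectors $\psi$ and $f\psi$ are eigenvectors of $H$ for $E_0$ and $E_0+\gamma$, so $\tau([H,T])=\gamma\tau(T)$. Thus
\begin{align*}
\gamma\,\tau(M)&=\tau(A^*)-\tau(A),\\
(\gamma+\Delta)\,\tau(A^*)&=\tau(K)+\tau(Q),\\
(\gamma-\Delta)\,\tau(A)&=\tau(K)-\tau(Q).
\end{align*}
Multiplying the first equation by $\gamma^2-\Delta^2$ and inserting the other two, we obtain
\begin{equation}\label{eq:cubic}
(\gamma^2-\Delta^2)\,\gamma\,\tau(M)=2\gamma\,\tau(Q)-2\Delta\,\tau(K).
\end{equation}
Here $\tau(M)=\mu(fM)$ and $\tau(Q)=\mu(fQ)$.

For each pair $(S,i)$ with $i$ free for $S$, let
\[
w(S,i)=\eps_i\big(f(S+i)-f(S)\big)\,\psi(S)\,\psi(S+i).
\]
These weights are non-negative because $f$ is increasing, and they are not all zero because $f$ is not constant. Hence
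\[
\gamma\,\tau(M)=\tau(A^*-A)=\sum_{(S,i)}w(S,i)>0 .
\]
On the other hand,
\[
\tau(K)=\sum_i\sum_{j\sim i}\ \sum_{S:\ i,j\text{ free}}\eps_i\,f(S+i)\,\psi(S+i)\,\psi(S+j).
\]
The same sum with $f(S)$ in place of $f(S+i)$ vanishes, since its terms change sign when $i$ and $j$ are exchanged. Subtracting it gives
\[
\tau(K)=\sum_{(S,i)}w(S,i)\sum_{j\sim i}c_j(S).
\]
By Lemma \ref{lem:ratios}, the inner sum lies in $[0,dR]$. So $\tau(K)=\kappa\gamma\tau(M)$ for some $\kappa\in[0,dR]$, and we divide \eqref{eq:cubic} by $\gamma\tau(M)$.
\end{proof}

\begin{rem}
For $\Delta=0$, the relations \eqref{eq:three} give $[H,[H,M]]=2Q$. On the chain this commutator is known from the study of scars, where it underlies the forward scattering approximation and the approximate $\mathfrak{su}(2)$ symmetry \cite{Turner,Choi}. Such identities usually give upper bounds on a gap, through trial states. We get a lower bound because the identity is paired with an increasing eigenfunction.
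\end{rem}

\begin{exa}
For a single site, $Q-2M$ is constant and $\kappa=0$, so $\gamma^2=\Delta^2+4$. For two adjacent sites we have $Q=M$, so $\gamma^2=2$ when $\Delta=0$. Indeed, the sum of two Boolean independent Bernoulli variables has the eigenvalues $0$ and $\pm\sqrt2$ on $\ell^2(\II)$.
\end{exa}

\subsection{Graphs of bounded degree}

\begin{cor}\label{cor:degree}
If $\Gamma$ is bipartite with degrees at most $d$ and $\Delta\le0$, then
\[
\gamma^2\ge\Delta^2-2(d-2).
\]
\end{cor}
\begin{proof}
If $j$ is free for $S$, then
\[
\eps_j\big(Q(S+j)-Q(S)\big)=2-\sum_{i\sim j}u_i(S)\ge2-d .
\]
So $Q+(d-2)M$ is increasing by Lemma \ref{lem:lattice}. Since $\mu(f)=0$, the FKG inequality gives $\mu(fQ)\ge(2-d)\mu(fM)$. We conclude by Theorem \ref{thm:formula}, as $-2\Delta\kappa\ge0$.
\end{proof}

For large $d$, a detuning of nearly the order $\sqrt d$ is also necessary.

\begin{prop}
There is $c>0$ with the following property. For all large $d$ and all $\Delta$ with $-c\sqrt{d/\log d}\le\Delta\le0$, there are bipartite graphs with degrees at most $d$ and arbitrarily small gap.
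\end{prop}
\begin{proof}
Put $\alpha=R^2/32$ and $h=\lfloor d/2\rfloor$. Since $R\ge1/(1+|\Delta|)$, we have $\alpha h>2\log(e/\alpha)$ if $c$ is small and $d$ is large. Take independent uniform permutations $\sigma_1,\dots,\sigma_h$ of $\{1,\dots,\ell\}$. On $\{1,\dots,\ell\}\times\{\pm1\}$, join $(v,1)$ to all the vertices $(\sigma_s^{\pm1}(v),-1)$. This graph has degrees at most $d$, and exchanging the two sides is an automorphism. Hence $\mu(M)=0$.

Let $k=\lceil\alpha\ell\rceil$. The probability that some independent set has $k$ elements on each side is at most
\[
\binom{\ell}{k}^2(1-k/\ell)^{kh}\le(e/\alpha)^{2k}e^{-\alpha hk}<1 .
\]
Fix permutations for which no such set exists. Then $|M(S)|\ge|S|-2\alpha\ell$ for all $S\in\II$.

The product vector that leaves one side empty and has the one-site ground state at each vertex of the other side has energy $-\ell R$. As $\Delta\le0$, it follows that
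\[
\ell R\le-E_0\le\sum_i\langle x_i\psi,\psi\rangle\le2\sum_i\mu(n_i)^{1/2}\le2\Big(2\ell\sum_i\mu(n_i)\Big)^{1/2}.
\]
So $\sum_i\mu(n_i)\ge\ell R^2/8$ and $\mu(|M|)\ge\ell R^2/16$. By \eqref{eq:var} we get $\gamma\le256/(\ell R^4)$, and $\ell$ is arbitrary.
\end{proof}

\section{The Gap of the PXP Chain}

We now prove the main theorem and then describe the phase of the ground state. Throughout this section, $\Gamma$ is a path with $N\ge1$ sites or a cycle with an even number $N\ge4$ of sites.

\subsection{The gap theorem}

For $d=2$ and $\Delta=0$, the bound in Corollary \ref{cor:degree} is exactly zero. The reason is that the linear part of $Q$ cancels in the bulk of the chain. The quadratic part that remains has the right sign, and the next lemma shows that it is enough.

\begin{lem}\label{lem:Q}
Let $N\ge2$. Suppose that $q\in[0,1]$ satisfies
\begin{enumerate}[(a)]
\item $\mu(n_l=1\mid n_j=1)\ge q$ whenever $j$ and $l$ are at distance two;
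\item $\mu(n_k=1\mid n_j=0)\ge q$ whenever $k$ is an endpoint of the path and $j\sim k$.
\end{enumerate}
Then $\mu(fQ)\ge q\,\mu(fM)$ for every increasing $f$ with $\mu(f)=0$.
\end{lem}
\begin{proof}
If $k$ has the two neighbors $j$ and $l$, then $u_k=1-n_j-n_k-n_l+n_jn_l$ on $\II$, and we put $Q_k=\eps_jn_jn_l$. If $k$ has the single neighbor $j$, then $u_k=1-n_j-n_k$, and we put $Q_k=\eps_kn_k$. After inserting these expressions in $Q$, the coefficient of $\eps_in_i$ is $2$ minus the degree of $i$. Hence $Q-\sum_kQ_k$ is constant.

Let $C_j=\eps_j\mu(fn_j)$. These numbers are non-negative by the FKG inequality, and their sum is $\mu(fM)$.

Suppose that $k$ has the neighbors $j$ and $l$, so that $\eps_j=\eps_l$. The FKG inequality for $f$ and $\eps_ln_l$, conditioned on $n_j=1$, gives
\[
\mu(fQ_k)\ge\mu(n_l=1\mid n_j=1)\,\eps_j\,\mu(fn_j)\ge qC_j .
\]
The same holds with $j$ and $l$ exchanged, so $\mu(fQ_k)\ge\frac q2(C_j+C_l)$.

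Suppose that $k$ is an endpoint with neighbor $j$. Then $n_k=n_k(1-n_j)$. The FKG inequality for $f$ and $\eps_kn_k$, conditioned on $n_j=0$, gives
\[
C_k\ge\mu(n_k=1\mid n_j=0)\,\eps_k\,\mu\big(f(1-n_j)\big)\ge qC_j ,
\]
where we used $\mu(f)=0$ and $\eps_k=-\eps_j$. So $\mu(fQ_k)=C_k\ge\frac q2(C_k+C_j)$.

When we add these bounds over all $k$, each $C_j$ appears exactly twice.
\end{proof}

\begin{thm}[The PXP chain is gapped]\label{thm:main}
Let $\gamma$ be the spectral gap of \eqref{eq:pxp} on an open chain of any length or on a ring of any even length $N\geq 4$.
\begin{enumerate}[(i)]
\item If $\Delta\le0$, then $\gamma\ge\max\{|\Delta|,\sqrt{2/13}\}>0.39$.
\item If $0\le\Delta\le1/40$, then $\gamma\ge1/5$.
\item On a ring with $\Delta=0$, we have $\gamma\ge\big(2-2\sqrt{2/3}\big)^{1/2}>0.6$.
\end{enumerate}
\end{thm}
\begin{proof}
For $N=1$ the gap is $\sqrt{\Delta^2+4}$, so let $N\ge2$. We first show that, when $\Delta^2\le1/6$, Lemma \ref{lem:Q} applies with
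\[
q=\frac{1/6}{1+1/6+R^2}=\frac1{7+6R^2}.
\]
Let $j,k,l$ be consecutive sites, and let $l'$ be the other neighbor of $l$, if there is one. Condition on the part $S_0$ of the configuration outside $\{l,l'\}$, where $j\in S_0$. Then $k\notin S_0$, so $l$ is free for $S_0$. The possible configurations are $S_0$, $S_0+l$ and perhaps $S_0+l'$. By Lemma \ref{lem:ratios}, their weights relative to $S_0$ are $1$, at least $1/6$, and at most $R^2$. This proves (a). For (b), we condition on all sites other than the endpoint and get the lower bound $1/7\ge q$.

\medskip\noindent\textbf{Proof of \emph{(i)}.}
Corollary \ref{cor:degree} gives $\gamma\ge|\Delta|$. This settles the case $\Delta^2\ge1/6$, because $1/6>2/13$. If $\Delta^2\le1/6$, then $R\le1$ gives $q\ge1/13$. Theorem \ref{thm:formula} and Lemma \ref{lem:Q} then give $\gamma^2\ge2q\ge2/13$.

\medskip\noindent\textbf{Proof of \emph{(ii)}.}
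Here $R\le1.013$, so $q\ge1/13.2$. Since $\kappa\le2R$, we obtain
\[
\gamma^2\ge2q-4\Delta R\ge0.1515-0.1013>1/25 .
\]

\medskip\noindent\textbf{Proof of \emph{(iii)}.}
The ground state is unique and positive, so it is invariant under rotations. Put $\rho=\mu(n_i)$ and $\theta=\mu(n_in_{i+2})$. The FKG inequality gives $\theta\ge\rho^2$, so Lemma \ref{lem:Q} applies with $q=\rho$. Hence $\gamma^2\ge2\rho$.

To bound $\rho$, we use $\langle[H,a_i^*]\psi,\psi\rangle=0$. Since $\mu(u_i)=1-3\rho+\theta$, Lemma \ref{lem:comm} gives
\[
1-4\rho+\theta=\sum_{j\sim i}\ \sum_{S:\ i,j\text{ free}}\psi(S+i)\psi(S+j).
\]
As $S$ runs over the sets for which $i$ and $i+1$ are free, $S+i$ runs over the independent sets that contain $i$ but not $i+2$. These have total measure $\rho-\theta$, and by symmetry so do the sets $S+(i+1)$. By the Cauchy--Schwarz inequality, each of the two inner sums is at most $\rho-\theta$. Thus $6\rho\ge1+3\theta\ge1+3\rho^2$, which gives $\rho\ge1-\sqrt{2/3}$.
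\end{proof}

\subsection{Further properties of the chain}

We first confirm two features of the numerical picture: the absence of N\'eel order, and the momentum of the lowest excitation.

\begin{cor}
For $\Delta\le1/40$ we have $\operatorname{Var}_\mu(M/N)\le5/(2N)$. For every $\Delta$, the eigenspace of $E_0+\gamma$ on an even ring contains a non-zero vector that changes sign under rotation by one site.
\end{cor}
\begin{proof}
The first claim follows from \eqref{eq:var} and Theorem \ref{thm:main}. The rotation $\sigma$ by one site commutes with $L$, fixes $\psi$ and reverses $\preceq$. So, with $f$ as in Lemma \ref{lem:incr}, each $(-1)^kf\circ\sigma^k$ is an increasing eigenfunction for $-\gamma$. By Theorem \ref{thm:formula}, each has positive covariance with $M$. Their sum over $0\le k<N$ is therefore non-zero, and it changes sign under $\sigma$.
\end{proof}

The general theorems on gapped systems are stated on a full tensor product, so we transfer the gap to that setting. For an interval $\Lambda\subset\mathbb Z$ with at least three sites, let
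\[
\widehat H_\Lambda=-\sum_{\{i-1,i,i+1\}\subset\Lambda}P_{i-1}X_iP_{i+1}-\Delta\sum_{i\in\Lambda}(1-P_i)\qquad\text{on }(\mathbb C^2)^{\otimes\Lambda}.
\]

\begin{prop}\label{prop:full}
Let $\Delta\le0$. Then $\widehat H_\Lambda$ has a unique ground state, namely the ground state of the open chain on the interior of $\Lambda$, with both endpoints empty. Its gap is at least $\max\{|\Delta|,1/65\}$.
\end{prop}
\begin{proof}
Let $H$ be the blockade Hamiltonian of the interior. For $Y\subset\Lambda$, let $F(Y)$ be the set of elements of $Y$ that are endpoints of $\Lambda$ or have a neighbor in $Y$. No term of $\widehat H_\Lambda$ changes $F(Y)$, so the operator splits into sectors indexed by $F$. The sector $F=\emptyset$ is $H$, and Theorem \ref{thm:main} applies to it.

In a sector $F\ne\emptyset$, the operator is $|\Delta||F|$ plus the compression of $H$ to the independent sets that avoid $F$ and its neighbors. All these sets avoid some interior site $j$. A unit vector $v$ supported on them has $|\langle v,\psi\rangle|^2\le1-\mu(n_j)$. Hence the spectrum in this sector is at least
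\[
E_0+|\Delta|+\gamma\,\mu(n_j).
\]
This suffices if $\Delta^2\ge1/6$. Otherwise, condition on the configuration $S_0$ outside $\{j-1,j,j+1\}$. By Lemma \ref{lem:ratios}, the weight of $S_0+j$ relative to $S_0$ is at least $1/6$. There are at most four configurations without $j$, each of relative weight at most $1$. So $\mu(n_j)\ge1/25$ and $\gamma\mu(n_j)>0.39/25>1/65$.
\end{proof}

We use three known results. They concern chains with a fixed local dimension and a bounded interaction of finite range, whose finite-volume Hamiltonians have a unique ground state and a gap bounded below uniformly in the volume.
\begin{itemize}
\item Connected correlations decay exponentially in the distance between the supports of the observables, uniformly in the volume \cite{HK,NS}.
\item The entanglement entropy across any cut is bounded uniformly in the volume \cite{Hastings}.
\item If the interaction depends smoothly on $s\in[0,1]$ and the hypotheses hold uniformly in $s$, then a quasi-local automorphism of the observable algebra carries the set of limit points of the ground states on $[-\ell,\ell]$ at $s=0$ onto the corresponding set at $s=1$ \cite{BMNS}.
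\end{itemize}

\begin{cor}
Let $\Delta\le0$. The ground states of $\widehat H_\Lambda$ have exponentially decaying correlations and bounded entanglement entropy across every cut, uniformly in $\Lambda$. As $\ell\to\infty$, the ground states on $[-\ell,\ell]$ converge on local observables to a pure state, which is the vacuum state composed with a quasi-local automorphism.
\end{cor}
\begin{proof}
The first sentence follows from Proposition \ref{prop:full} and the first two results above. For the second, consider the path
\[
\widehat H_\Lambda(s)=s\widehat H_\Lambda+(1-s)\sum_{i\in\Lambda}(1-P_i),\qquad 0\le s\le1 .
\]
For $s>0$ this is $s$ times an operator of the same form with detuning $\Delta-(1-s)/s$. By Proposition \ref{prop:full}, its gap is at least $\max\{1-s,s/65\}\ge1/66$. For $s=0$ the gap is $1$, and the ground state is the vacuum in every volume. By the third result above, there is exactly one limit point at $s=1$, and it has the stated form.
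\end{proof}

\section{Concluding Remarks}

The blockade Hamiltonian is a sum of BMT independent variables. We have obtained a correlation inequality for its ground state, a formula for its gap, and a proof that the PXP chain is gapped. We close with some questions that our argument leaves open.

\begin{enumerate}[(1)]
\item The gap is expected to stay open up to $\Delta\approx1.31$, while we reach $\Delta=1/40$. Theorem \ref{thm:formula} is an identity for all $\Delta$, so the loss lies entirely in our estimates for $\kappa$ and for $\mu(fQ)/\mu(fM)$.

\item We used bipartiteness both for the lattice structure and for the relation $K^*=-K$. Odd rings, and chains in which the blockade reaches beyond nearest neighbors, need a further idea.

\item On finite subgraphs of the honeycomb and square lattices, Corollary \ref{cor:degree} gives a uniform gap for $\Delta<-\sqrt2$ and $\Delta<-2$, respectively. It would be interesting to see how much the non-linear terms of $Q$ improve these thresholds.

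\item Our independence graphs are symmetric, so only Boolean and tensor relations occur. Monotone relations correspond to a blockade that acts in one direction, as in the quantum East model. Theorem \ref{thm:amv} still gives an expansion in histories there, but we do not know an analogue of the gap formula.
\end{enumerate}

\end{document}
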